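# Differential KO-theory: Geometric differentials, denominators, and the stable range

Claude

*Autonomous unpublished manuscript*

**Abstract.** We identify every differential on forms in the Atiyah–Hirzebruch spectral sequence for differential KO-theory, extending the leading-term formula of Grady and Sati. We find the exact denominators of the Pontrjagin character, at all primes and for every connectivity. We then show that on a closed $n$-manifold every differential KO-class of rank at least $(1+O(n^{-1/2}))\,2^{n/2-1}/\sqrt n$ is represented by a single vector bundle with metric connection. This bound is asymptotically sharp, including its constant, on every manifold.

## 1. Introduction

Grady and Sati [GS] constructed an Atiyah–Hirzebruch spectral sequence (AHSS) for $\widehat{\rm KO}(M)$ whose corner entry consists of closed forms. Their main theorem on the *geometric* differentials, those leaving this entry, evaluates $d_{4k}$ on forms with no components below degree $4k$. They leave a general formula open. Their application is to decide which forms are Pontrjagin character forms, a problem with three parts:

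1. What is $d_q\omega$ for arbitrary $q$ and $\omega$?
2. Which denominators occur in the forms that survive?
3. How large must a bundle be to realize every surviving form?

The first question is answered in Theorem 1, by making Anderson duality compatible with the skeletal filtration. The resulting criterion at $E_\infty$ is known: see Simons–Sullivan [SS2] for complex bundles, and Hu [Hu] and Su [Su] for real ones. We identify each individual differential, including two infinite families of $\mathbb Z/2$-valued ones.

The second is answered in Theorem 2. In [GS, §5.4] it is asserted that $\prod_p p^{\lfloor (k-1)/p\rfloor}$ clears the odd denominators in degree $4k$. This constant is too small: it is $1$ for $k=2$, whereas the real bundle underlying the hyperplane bundle on $\mathbb CP^4$ has period $1/12$. We determine the correct constants, including their powers of $2$. The upper bounds come from results of Adams [Ad] and Stong [St], so the work lies in attaining them. Related complex results are due to Buchstaber [Bu], Singer [Si] and Rozhdestvenskii [Ro].

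The third question is the hardest. Some finite rank suffices for each given form, by the "Venice lemma" of Simons–Sullivan [SS1]; see also [PT], and [Su, Proposition 2.10] for the real case. Datta [D1, D2, D3] obtained rank bounds for prescribing one homogeneous characteristic form. To our knowledge, the optimal rank for the whole character was unknown even in order of magnitude. Theorem 10 shows that it is

$$\big(1+O(n^{-1/2})\big)\,\frac{2^{n/2-1}}{\sqrt n}.$$

By contrast, rank $n$ suffices in topological KO-theory.

Section 2 collects background, and Section 3 treats the spectral sequence and the denominators. Section 4 contains the algebraic construction behind the rank bound, which Section 5 globalizes using the Nash–Moser theorem. Section 6 gives applications.

**Notation.** Throughout, $M$ is a closed connected manifold of dimension $n$. The component of ${\rm Ph}$ of degree $4k$ is ${\rm Ph}_k$, and $v_p$ is the $p$-adic valuation. We put $\Lambda^\circ=\bigoplus_{k\ge1}\Lambda^{4k-1}$ and $\Omega^\circ=\bigoplus_{k\geq1}\Omega^{4k-1}$.

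## 2. Recollections on KO-theory and its refinement

**The differential theory.** Let $T$ be ${\rm KO}$ with $\mathbb R/\mathbb Z$ coefficients. Then $\pi_qT$ is $\mathbb R/\mathbb Z$ for $q\equiv0,4$, is $\mathbb Z/2$ for $q\equiv2,3 \pmod 8$, and vanishes otherwise. The pullback defining $\widehat{\rm KO}$ in [GS, §3] gives a fiber sequence of sheaves of spectra

$$\Sigma^{-1}T\xrightarrow{\,j\,}\widehat{\rm KO}\xrightarrow{\,\mathcal R\,}\mathcal Z\xrightarrow{\,e\,}T. \tag{2.1}$$

Here $\mathcal Z(U)$ has no homotopy in positive degrees, $\pi_0\mathcal Z(U)=\Omega^{4*}_{\rm cl}(U)$, and $e$ reduces the de Rham class.

The map $\mathcal I:\widehat{\rm KO}(M)\to{\rm KO}(M)$ has kernel $a(\Omega^\circ(M))$. A Euclidean bundle with metric connection has a class $\widehat{\rm cyc}(V,\nabla)$, which lifts $[V]$ and has curvature ${\rm Ph}(\nabla)$. Changing the connection adds $a$ of the Chern–Simons form.

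**Duality.** A *spin cycle* in a finite complex $X$ is a map $f:P\to X$, where $P$ is a closed spin manifold of dimension $4$ mod $8$. Spin cycles generate ${\rm KO}_4(X)$, by [HH] and Bott periodicity. Anderson duality [An, HS] says that the Kronecker pairing is an isomorphism

$$T^0(X)\cong{\rm Hom}({\rm KO}_4(X),\mathbb R/\mathbb Z). \tag{2.2}$$

The generator of $\pi_4{\rm KO}$ has Pontrjagin character $2$. So, by Riemann–Roch, $e(\omega)$ sends $(P,f)$ to the class mod $\mathbb Z$ of

$${\rm ind}(P,f;\omega):=\tfrac12\big\langle \hat A(P)\,f^*[\omega],[P]\big\rangle .$$

**Connective covers.** Let $ko\langle c\rangle$ and $ku\langle c\rangle$ be the $(c-1)$-connected covers. A class lifts to such a cover exactly when it vanishes on the $(c-1)$-skeleton. We use two facts.

- On $ku\langle2h\rangle$, the class $p^{\lfloor i/(p-1)\rfloor}{\rm ch}_{h+i}$ is $p$-locally integral [Ad].
- The mod $2$ cohomology of $ko\langle c\rangle$ is generated over the Steenrod algebra by its bottom class [St].

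Every finite complex is a homotopy retract of a closed manifold, namely the double of a regular neighborhood. Examples may therefore be constructed on finite complexes.

## 3. The Atiyah–Hirzebruch spectral sequence

### 3.1 Identifying all geometric differentials

Let $X_s$ be the $s$-skeleton of the Čech nerve of a finite good cover of $M$. Its topological realization $M_s$ is the $s$-skeleton of a complex equivalent to $M$. The AHSS of [GS] is that of the tower $\widehat{\rm KO}(X_s)$. We have

$$E_2^{0,0}=\{\omega\in\Omega^{4*}_{\rm cl}(M):\omega_0\in\mathbb Z\},$$

and, for $q\ge2$,

$$E_2^{q,1-q}=H^q(M;\pi_qT)={\rm Hom}\big(H_q(M;{\rm KO}_{4-q}),\mathbb R/\mathbb Z\big).$$

The sign of this identification is a convention, which we fix so that no sign appears in (3.1).

Given a spin cycle in $M_q$, make it transverse to the center $x_C$ of each $q$-cell $C$. Its *symbol* is

$$\sigma_q(P,f)=\sum_C\alpha\big(f^{-1}(x_C)\big)\,C\in H_q(M;{\rm KO}_{4-q}),$$

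where $\alpha$ is the ${\rm KO}$-valued index of a spin manifold.

**Theorem 1 (The geometric differentials).** *Let $\omega\in E_2^{0,0}$ and $q\ge2$.*

**(i)** *The form $\omega$ survives to $E_q$ if and only if ${\rm ind}(P,f;\omega)\in\mathbb Z$ for all spin cycles in $M_{q-1}$.*

**(ii)** *In that case, $d_q\omega$ is the unique element of $E_q^{q,1-q}$ such that, for all spin cycles in $M_q$,*

$$\big\langle d_q\omega,\sigma_q(P,f)\big\rangle=\tfrac12\big\langle\hat A(P)f^*[\omega],[P]\big\rangle \mod\mathbb Z. \tag{3.1}$$

**(iii)** *The geometric differential $d_q$ is nonzero on some manifold if and only if $q\ge4$ and $q\equiv0,2,3,4\pmod 8$.*

**Proof.** Write $\mathcal E^i(X)$ for $\pi_{-i}$ of the spectrum $\widehat{\rm KO}(X)$. The value of a sheaf on $(X_s,X_{s-1})$ is a product of $s$-fold desuspensions of its values on open sets. Hence $\mathcal Z^i(X_s,X_{s-1})=0$ for $i<s$. It follows that $\mathcal Z^0(X_s)=\Omega^{4*}_{\rm cl}(M)$ for $s\ge1$, and that

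$$j:T^0(M_q,M_{q-1})\longrightarrow\mathcal E^1(X_q,X_{q-1})$$

is an isomorphism. Since $\pi_1T=0$, a class in $\mathcal E^0(X_0)$ is determined by its curvature.

Thus $\omega$ survives to $E_q$ exactly when it is the curvature of some $\hat x\in\mathcal E^0(X_{q-1})$. By (2.1), this means $e(\omega)|_{M_{q-1}}=0$. Now (2.2) gives (i).

By definition, $d_q\omega$ is the class of $\partial\hat x$ modulo $\partial\ker(\mathcal E^0(X_{q-1})\to\mathcal E^0(X_0))$. This kernel consists of the classes of zero curvature, so it is the image of $T^{-1}(M_{q-1})$. Consequently

$$E_q^{q,1-q}\subset T^0(M_q,M_{q-1})/\partial T^{-1}(M_{q-1})\subset T^0(M_q).$$

The lift $\hat x$ is a nullhomotopy of $e(\omega)|_{M_{q-1}}$. This nullhomotopy defines a relative class lifting $e(\omega)|_{M_q}$, and that class is the obstruction $\partial\hat x$ to extending $\hat x$. So the displayed inclusion takes $d_q\omega$ to $e(\omega)|_{M_q}$. The image of $(P,f)$ in ${\rm KO}_4(M_q,M_{q-1})$ is the chain defining its symbol. Applying (2.2) to $M_q$ proves (ii).

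For the residues not listed in (iii), the target is zero. Also $d_2=d_3=0$, because $[\omega-\omega_0]$ vanishes on $M_3$. A form with irrational period on $S^{4k}$ supports $d_{4k}$. Finally, take $k\ge1$, $i\in\{1,2\}$ and $X=S^{8k}\cup_{\eta^i}e^{8k+i+1}$. The generator of $H^{8k}(X;\mathbb Z)$ is a Pontrjagin character on $S^{8k}$. It is not one on $X$, since $\eta^i$ acts nontrivially on the generator of $\pi_{8k}{\rm KO}$. Hence it supports $d_{8k+i+1}$. ∎

If $\omega$ begins in degree $4k$, formula (3.1) gives $[\omega_{4k}]$ for even $k$ and $\frac12[\omega_{4k}]$ for odd $k$. This recovers the theorem of [GS, §5.3].

### 3.2 Exact denominators of the Pontrjagin character

Let $j(c)$ be the number of integers $0<i<c$ with $i\equiv0,1,2,4\pmod 8$. For $1\le c\le4k$, put

$$D(k,c)=2^{\min\{v_2((2k)!),\,2k-j(c)\}-1}\prod_{p\ \rm odd}p^{\min\left\{v_p((2k)!),\,\left\lfloor\frac{4k-c}{2p-2}\right\rfloor\right\}}.$$

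**Theorem 2 (Periods of the Pontrjagin character).** *Let $M$ range over all closed manifolds and $x$ over ${\rm KO}(M)$.*

**(i)** *The periods of ${\rm Ph}_k(x)$, for $x$ vanishing on the $(c-1)$-skeleton, form exactly the group $D(k,c)^{-1}\mathbb Z$. In particular, the optimal denominator for arbitrary $x$ is $D(k,1)=(2k)!/2$.*

**(ii)** *The periods of ${\rm Ph}_k(x)$, for $x$ with ${\rm Ph}_1(x)=\dots={\rm Ph}_{k-1}(x)=0$, form exactly the group $\frac1{(2k-1)!}\mathbb Z$.*

**Proof.** Wedge sums show that both sets are groups, so we may work one prime at a time.

*Upper bound in (i).* We have ${\rm Ph}_k=2s_k/(2k)!$, where $s_k$ is the Newton polynomial in the Pontrjagin classes. This gives the first term in each minimum. At odd primes, the second term is Adams' bound for the complexification.

Adams' bound also makes $2^{2k}{\rm Ph}_k$ a $2$-locally integral class on $ko$. The map $ko\langle c\rangle\to ko$ is a composite of $j(c)+1$ maps, each killing a bottom homotopy group. By Stong's theorem, each is zero in mod $2$ cohomology, so each makes integral classes divisible by $2$. Thus $2^{2k-j(c)-1}{\rm Ph}_k$ is $2$-locally integral on $ko\langle c\rangle$.

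*Lower bound in (i).* Let $\sigma_p$ be the sum of the base-$p$ digits of $2k$, so that $v_p((2k)!)=(2k-\sigma_p)/(p-1)$. Suppose that $\sigma_p\le h\le2k$ and $h\equiv2k\pmod{p-1}$. Then $2k$ is a sum $\lambda_1+\dots+\lambda_h$ of powers of $p$.

On $\prod_i\mathbb CP^{\lambda_i}$, with hyperplane bundles $L_i$, the realification of $\prod_i(L_i-1)$ lifts to $ko\langle2h\rangle$. Its top period is

$$\frac{2}{\lambda_1!\cdots\lambda_h!},\qquad\text{where}\quad v_p(\lambda_1!\cdots\lambda_h!)=\frac{2k-h}{p-1}. \tag{3.2}$$

For odd $p$, the least admissible $h\ge c/2$ attains the bound. For $p=2$, take $h=\max\{\sigma_2,j(c)\}$. This attains the bound provided $j(2h)\ge j(c)$. Now $j(2h)=h$ unless $4\mid h$, in which case $j(2h)=h-1$. The only remaining case is therefore $c=8b+1$ and $h=4b<2k$, with $b\geq1$.

In that case we may assume $\lambda_1\ne\lambda_2$. Indeed, if all parts equal $2^e$, then $e\geq 1$, and we replace three of them by $2^{e+1},2^{e-1},2^{e-1}$. Put $\ell=\lambda_1+\lambda_2$, so that $v_2(\ell!)=v_2(\lambda_1!\lambda_2!)$.

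Let $Z$ be the fiber of $2c_2:BSU\to K(\mathbb Z,4)$. It carries a class $u_0\in H^3(Z;\mathbb F_2)$ with $Sq^1u_0=c_2$, which restricts to the generator on $K(\mathbb Z,3)$. Put $u_i=Sq^{2^i}u_{i-1}$. By Leray–Hirsch,

$$H^*(Z;\mathbb F_2)=\mathbb F_2[c_2,c_3,\dots,u_0,u_1,\dots],\qquad Sq^1u_i=u_{i-1}^2\quad(i\geq1).$$

Under $Sq^1$, this is the Koszul complex of the regular sequence $c_2,u_0^2,u_1^2,\dots$. Its homology $\mathbb F_2[c_3,c_4,\dots]$ lies in even degrees, so it is the final page of the Bockstein spectral sequence.

Write $\ell=2^e\ell'$ with $\ell'\ge3$ odd. The Newton polynomial $s_\ell$ in the Chern classes reduces to $(c_{\ell'}+\text{decomposables})^{2^e}$, which is nonzero on this page. So $s_\ell$ has an odd period on a finite skeleton of $Z$.

Replace $\mathbb CP^{\lambda_1}\times\mathbb CP^{\lambda_2}$ by that skeleton, and $(L_1-1)(L_2-1)$ by the universal class from $BSU$. The $2$-adic valuation of (3.2) is unchanged. Realification multiplies $\pi_{8b}$ by $2$, so the lift to $ko\langle8b\rangle$ has bottom class $\pm2c_2\prod_{i\ge3}c_1(L_i)=0$. It therefore lifts to $ko\langle8b+1\rangle$, as required.

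*Proof of (ii).* Newton's identities give ${\rm Ph}_k(x)=\pm p_k(x)/(2k-1)!$. For sharpness, choose $z\in H_{4k}(BSO;\mathbb Z)$ on which $p_k$ is $1$ and all decomposable Pontrjagin monomials vanish. Let $F$ be the fiber of

$$(p_1,\dots,p_{k-1}):BSO\to\prod_{0<l<k}K(\mathbb Q,4l).$$

The map $F\to BSO$ is a mod $p$ homology equivalence for all $p$. Hence $H_*(BSO,F;\mathbb Z)$ is a rational vector space. Since $H^*(F;\mathbb Q)=\mathbb Q[p_k,p_{k+1},\dots]$, the class $z$ lifts to $F$ rationally, and therefore integrally. A finite subcomplex carrying the lift is the required example. ∎

## 4. Free matrices over an exterior algebra

Let $W$ be a real or complex vector space of dimension $N$. For $A\in W\otimes\mathfrak{so}_r$, the matrix $G=\sum_{k\ge1}A^{4k-2}$ over $\Lambda W$ is skew. Define

$$S(A)=\{{\rm tr}(BG):B\in W\otimes\mathfrak{so}_r\}=\sum_{a,b}W\wedge G_{ab}\subset\Lambda^\circ W.$$

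We call $r$ the *size* of $A$, and say that $A$ is *free* if $S(A)=\Lambda^\circ W$. We have $S(A\oplus A')\supset S(A)+S(A')$. Rescaling $A$ changes $S(A)$ by a graded automorphism, so the non-free matrices form a Zariski closed cone.

Let $\mathfrak p(r_+,r_-)\subset\mathfrak{so}_{r_++r_-}$ be the block off-diagonal matrices. Elements of $W\otimes\mathfrak p(r_+,r_-)$ are called *bipartite*. Their odd powers have trace zero.

In the rest of this section we work over $\mathbb C$. We write $x\lesssim y$ for $x\le(1+O(N^{-1/2}))y$.

**Proposition 3 (Free matrices of nearly minimal size).** *For $N\geq2$ there are $r_\pm$ with*

$$r_++r_-\lesssim R:=2^{(N-1)/2}/\sqrt N$$

*such that the non-free elements of $W\otimes\mathfrak p(r_+,r_-)$ have codimension at least $2N+2$.*

Since $N\binom R2\sim\dim\Lambda^\circ W$, almost every entry of $G$ must be used with almost no redundancy. Our construction borrows from Lupanov's synthesis of contact circuits [Lu] and from the Solov'eva–Phelps doubling of perfect codes [Ph].

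### 4.1 Trees, general forms, and circuits

The *Boolean tree* of a basis $\theta_1,\dots,\theta_e$ has the subsets of $\{1,\dots,e\}$ as vertices and $\varnothing$ as root. If $i=\max I$, an edge labelled $\theta_i$ joins $I\setminus\{i\}$ to $I$.

**Lemma 4 (A first bound).** *If $E\subset W$ has dimension $e$, there is a bipartite $A$ of size at most $3\cdot2^{e/2}$ with $S(A)\supset\Lambda^\circ E$.*

**Proof.** Divide a basis of $E$ into two nearly equal parts, and join their Boolean trees at the root. Let $A$ be the skew adjacency matrix with these labels. Walks that repeat an edge contribute zero to powers of $A$. So $G_{ab}$ is, up to sign, the product along the path from $a$ to $b$ whenever that path has length $2$ mod $4$. Every monomial of such a degree occurs. ∎

The next lemma uses the stationarity argument of Ådlandsvik and Nenashev, as formulated in [BC, §3].

**Lemma 5 (General forms).** *Let $\dim E=t\ge2$. If $C$ is spanned by at least $\binom t{d+1}/(t-1)+t$ general elements of $\Lambda^dE$, then $E\wedge C=\Lambda^{d+1}E$.*

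**Proof.** The case $d\ge t-1$ is clear. Otherwise $\dim(E\wedge c)\ge t-1$ for general $c$. For even $d$, a power of a $2$-form of maximal rank gives dimension $t$. For odd $d$, take such a power on a hyperplane and multiply it by a complementary vector.

Put $T_i=E\wedge c_i$ for general $c_i$, and let $a_i=\dim(T_0\cap(T_1+\dots+T_i))$. Suppose that $0<a_i=a_{i+1}$. Then the intersection is unchanged when one of $T_1,\dots,T_i$ is replaced by another general choice, and hence when all are. So some nonzero vector lies in $T_1+\dots+T_i$ for all general choices. Such vectors form a $GL(E)$-submodule, and irreducibility gives $T_1+\dots+T_i=\Lambda^{d+1}E$.

If $i_0$ is the first index with $a_{i_0}>0$, then $T_1,\dots,T_{i_0}$ are independent. Thus $i_0\le\binom t{d+1}/(t-1)$. The sequence $a_i$ is nondecreasing and at most $t$, so it repeats within $t$ further steps. ∎

A *circuit* is a layered directed graph with one source in layer $0$. Each edge goes from one layer to the next and is labelled by an element of $W$. A vertex *computes* the sum, over paths to it from the source, of the products of the labels.

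If the vertices of one layer compute forms $c_v$, then any form $\sum c_v\wedge\theta_v$ with $\theta_v\in W$ is computed by one additional *output* vertex. Outputs have no outgoing edges. The *cost* of a circuit is its number of non-output vertices.

**Lemma 6 (Circuits).** *Let $E\subset W$ have dimension $e\geq4$. Any list of homogeneous elements of $\Lambda E$ of positive degree is the list of outputs of a circuit of cost $O(2^e/e)$.*

**Proof.** The Boolean tree gives cost $2^e$. To improve this, write $E=E'\oplus E''$ with $\dim E'=\lfloor e/2\rfloor$. Lemma 5 gives a set $C\ni1$ of $O(2^{\dim E'}/e)$ homogeneous forms such that $C\wedge E'$ spans $\Lambda^{>0}E'$.

Compute $C$ using the Boolean tree of $E'$, and attach a Boolean tree of $E''$ to each element of $C$. This takes $O(2^e/e)$ vertices. The forms they compute, multiplied by $E$, span $\Lambda^{>0}E$. ∎

### 4.2 Proof of Proposition 3

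Put $\kappa=2N+2$. We use the following observation:

$(*)$ If a closed cone meets a linear subspace $\mathcal L$ in codimension at least $\kappa$ in $\mathcal L$, then the cone has codimension at least $\kappa$.

This follows from the affine dimension theorem, since every component of the cone contains $0$.

For bounded $N$, apply $(*)$ to direct sums of $\kappa$ bipartite matrices of the shape given by Lemma 4 for $E=W$. Such a sum is non-free only if all its summands are. So we may assume that $N$ is large.

Let $s=\lfloor\sqrt N\rfloor$, and split $W=W_0\oplus W_1\oplus W_2$ with

$$\dim W_0=2s,\qquad t_1:=\dim W_1=t,\qquad t_2:=\dim W_2\in\{t,t+1\}.$$

Put $u=\lfloor2^t/N^5\rfloor$. A *tile* of degree $d_1+d_2$ is a pair of lists $f_1,\dots,f_u\in\Lambda^{d_1}W_1$ and $f'_1,\dots,f'_u\in\Lambda^{d_2}W_2$, where $d_1,d_2\ge1$.

**Step 1: an efficient set of tiles.** For $j=1,2$ and $1\le d\le t_j$, let $u_j(d)$ be the least multiple of $u$ that is at least

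$$\frac1{t-1}\max\left\{\binom{t_j}d,\binom{t_j}{d+1}\right\}+t+1.$$

Choose $t$ general lists of $u_j(d)$ elements of $\Lambda^dW_j$, with spans $C^j_{d,1},\dots,C^j_{d,t}$. Lemma 5 and a dimension count give

$$W_j\wedge C^j_{d,l}=\Lambda^{d+1}W_j,\qquad\sum_lC^j_{d,l}=\Lambda^dW_j.$$

Therefore

$$(W_1\oplus W_2)\wedge\sum_lC^1_{d_1,l}\wedge C^2_{d_2,l}=\Lambda^{d_1+1}W_1\wedge\Lambda^{d_2}W_2+\Lambda^{d_1}W_1\wedge\Lambda^{d_2+1}W_2. \tag{4.1}$$

Use only even $d_1\ge2$, together with all $d_2\ge1$. The spaces (4.1) then cover $\Lambda^aW_1\wedge\Lambda^bW_2$ for all $a,b\ge2$. Cut each pair of lists occurring on the left into $u_1(d_1)u_2(d_2)/u^2$ tiles.

By unimodality, $\sum_d\big|\binom {t_j}d-\binom {t_j}{d+1}\big|=O(2^t/\sqrt t)$. Hence the sum of $u_j(d)$ over one residue class mod $4$ is $\lesssim2^{t_j}/(4t)$. The number of tiles whose degree lies in a given residue class is thus

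$$\lesssim\frac{2t}{u^2}\cdot\frac{2^{t_1}}{4t}\cdot\frac{2^{t_2}}{4t}\lesssim\frac{2^{N-2s}}{4Nu^2}.$$

A *packet* consists of four tiles, one for each degree mod $4$. Allowing repetitions, we can distribute all our tiles among $\binom m2$ packets, where

$$m\asymp N^{9/2},\qquad mu2^s\lesssim R. \tag{4.2}$$

For a packet $Q$, let $[Q]$ be the span of the forms $\theta\wedge f_i\wedge f'_{i'}\wedge y$ of degree $3$ mod $4$. Here $\theta\in W_1\oplus W_2$, the tile $(f,f')$ belongs to $Q$, and $y\in\Lambda W_0$ is homogeneous.

Choose pairwise complementary $s$-dimensional subspaces $Y_1,\dots,Y_m\subset W_0$. Let $\mathcal X$ be the sum of the spaces $\Lambda^\circ E$, where $E$ runs over:

- the subspaces $Y_\alpha\oplus W_1\oplus W_2$;
- the subspaces obtained from $W$ by replacing $W_1$ or $W_2$ by one of its coordinate lines.

These are at most $m+N$ subspaces, each of codimension at least $s$. By (4.1),

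$$\mathcal X+\sum_Q[Q]=\Lambda^\circ W. \tag{4.3}$$

**Step 2: assembling packets into a matrix.**

*Claim.* Let $m'\le m$, and assign a packet $Q_{\alpha\beta}$ to each pair $\alpha<\beta\le m'$. There is a bipartite matrix $A(\lambda)$ of size $\lesssim m'u2^s$, depending linearly and injectively on $\lambda\in\mathbb C^{m'}$, such that

$$[Q_{\alpha\beta}]\subset S(A(\lambda))+\mathcal X\qquad\text{whenever }\lambda_\alpha\lambda_\beta\ne0.$$

Let $y^\alpha_I$ denote the monomials in a basis of $Y_\alpha$. We build a labelled directed graph $\Gamma$ from three kinds of pieces.

- *Terminals.* There is a vertex $(\alpha,i,I)$ for each $\alpha\le m'$, $i\le u$ and nonempty $I\subset\{1,\dots,s\}$.
- *Fans.* For each $(\alpha,i)$ and $\nu\in\mathbb Z/4$, take a circuit with source $p^-_{\alpha i\nu}$ that computes $y_I^\alpha$ at the terminals $(\alpha,i,I)$ with $|I|\equiv\nu$. Add a reversed copy, leading from these terminals to a new vertex $p^+_{\alpha i\nu}$.
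- *Bridges.* For $\alpha<\beta$ and $\nu,\nu'\in\mathbb Z/4$, take the tile $(f,f')\in Q_{\alpha\beta}$ of degree $2-\nu-\nu'$ mod $4$. From a new common source, take one circuit computing the $f_i$ at the vertices $p^+_{\alpha i\nu}$ and another computing the $f'_{i'}$ at the vertices $p^-_{\beta i'\nu'}$. Reverse the arrows of the first circuit.

Multiply by $\lambda_\alpha$ all labels in the fans of index $\alpha$ and in the bridges from $\alpha$ to larger indices.

For terminals $a=(\alpha,i,I)$ and $b=(\beta,i',I')$, let $g_{ab}$ be the sum over paths from $a$ to $b$ with no intermediate terminal. Such a path crosses a reversed fan, a bridge and a fan. So $g_{ab}=0$ unless $\alpha<\beta$, in which case

$$g_{ab}=\pm\lambda_\alpha^{|I|+d_1+d_2}\lambda_\beta^{|I'|}\;y^\alpha_I\wedge f_i\wedge f'_{i'}\wedge y^\beta_{I'}. \tag{4.4}$$

Here $(f,f')$ is the tile of $Q_{\alpha\beta}$ that makes the total degree $2$ mod $4$.

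Let $\bar\Gamma$ be a copy of $\Gamma$ with arrows reversed and labels negated. Glue it to $\Gamma$ along the terminals, and let $A(\lambda)$ be the adjacency matrix of the result. The involution $v\mapsto\bar v$ defines a nondegenerate symmetric form $\langle v,w\rangle=\delta_{v\bar w}$. For this form, $A(\lambda)$ is skew and the terminals are orthonormal.

Declare the terminals even, and give $p^\pm_{\alpha i\nu}$ the parity of $\nu$. Each bridge has length $\nu+\nu'$ mod $2$, so this extends along the layers to a two-coloring invariant under the involution. Choosing an orthonormal basis in each color makes $A(\lambda)$ bipartite. By Lemma 6, its size is at most

$$m'u2^s+O(m'u2^s/s)+O(m'^2\,2^t)\lesssim m'u2^s.$$

Now group the walks between terminals according to the terminals they visit. If a terminal $(\gamma,l,J)$ is visited on the way, the path sums entering and leaving it both contain the factor $y^\gamma_J$. Their product is zero, because $J\ne\varnothing$. Hence $G_{ab}=g_{ab}$ when $\alpha<\beta$.

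If $\lambda_\alpha\lambda_\beta\neq0$, it follows that $S(A(\lambda))$ contains $W\wedge y_I^\alpha f_if'_{i'}y^\beta_{I'}$ for every form in (4.4). The products $y^\alpha_Iy^\beta_{I'}$ are a basis of $\Lambda W_0$, and those with $I$ or $I'$ empty contribute only elements of $\mathcal X$ to $[Q_{\alpha\beta}]$. This proves the claim.

**Step 3: codimension.** Apply the claim with $m'=m$ to the packets of Step 1. Suppose that fewer than $\kappa$ coordinates of $\lambda$ vanish. Then at most $\kappa m$ packets are lost.

These packets fit into a second application of the claim, with all weights equal to $1$ and $m'=O(\sqrt{\kappa m})=O(N^{-7/4}m)$. By Lemma 4, the space $\mathcal X$ is covered by a further bipartite matrix of size $O((m+N)2^{(N-s)/2})$.

By (4.2) and (4.3), there is therefore an integer $h=O(N^{-7/4}R)$, independent of $\lambda$, such that $A(\lambda)\oplus A'$ is free for some $A'\in W\otimes\mathfrak p(h,h)$.

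Consider the linear space of all matrices

$$A(\lambda)\oplus A_1\oplus\dots\oplus A_\kappa,\qquad A_i\in W\otimes\mathfrak p(h,h).$$

Their size is $\lesssim R+2\kappa h\lesssim R$. If such a matrix is not free, then either at least $\kappa$ coordinates of $\lambda$ vanish, or every $A_i$ lies in a proper subvariety depending on $\lambda$. Both conditions have codimension at least $\kappa$. Now apply $(*)$. ∎

## 5. The stable range of the cycle map

### 5.1 A nondegenerate starting point

Fix a Riemannian metric on $M$, and assume $n\ge3$. For $\epsilon\in\mathbb R$ and $A\in\Omega^1(M;\mathfrak{so}_r)$, define a bundle map

$$L_{\epsilon,A}:T^*M\otimes\mathfrak{so}_r\to\Lambda^\circ T^*M,\qquad B\mapsto\sum_k{\rm tr}\big(B(\epsilon\,dA+A^2)^{2k-1}\big).$$

Let $\Delta\geq0$ be the connection Laplacian on $T^*M\otimes\mathfrak{so}_r$. On $\Omega^\circ(M)$, put

$$\Box_{\epsilon,A}=L_{\epsilon,A}(1+\Delta)L_{\epsilon,A}^*+dd^*.$$

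**Lemma 7 (Invertibility).** *For some $r\le(1+O(n^{-1/2}))2^{n/2-1}/\sqrt n$, there is a bipartite $A_0\in\Omega^1(M;\mathfrak{so}_r)$ such that $\Box_{0,A_0}$ is elliptic and invertible.*

**Proof.** Apply Proposition 3 with $N=n-1$. The real points of the non-free locus have real codimension at least $2n$. The bundle of hyperplanes in $TM$ has total dimension $2n-1$.

Choose a finite-dimensional space of sections of $T^*M\otimes\mathfrak p(r_+,r_-)$ that spans every fiber. By Sard's theorem, a general member $A$ of this space has free restriction to every tangent hyperplane. Equivalently,

$$S(A(x))+\xi\wedge\textstyle\bigoplus_k\Lambda^{4k-2}T_x^*M=\Lambda^\circ T^*_xM\qquad\text{for all }0\ne\xi\in T_x^*M.$$

So the principal symbol $|\xi|^2LL^*+\xi\wedge\iota_\xi$ of $\Box_{0,A}$ is positive definite. Its kernel

$$\mathcal K=\{\zeta:\ d^*\zeta=0\text{ and }\zeta(x)\perp S(A(x))\text{ for all }x\}$$

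is therefore finite-dimensional.

A nonzero form is nonzero at infinitely many points. Inductively, we can thus choose distinct points $x_i$ and decomposable elements $\theta^{(i)}\in\Lambda^\circ T^*_{x_i}M$ such that no nonzero $\zeta\in\mathcal K$ is orthogonal to all of them.

If $\theta^{(i)}=\theta_1\cdots\theta_{4k-1}$, let $A'(x_i)$ be the skew tridiagonal $n\times n$ matrix with superdiagonal $(\theta_2,\dots,\theta_{4k-1},0,\dots,0)$. As in Lemma 4, $\theta^{(i)}\in S(A'(x_i))$. Extend these values to a smooth skew tridiagonal $A'$, and put $A_0=A\oplus A'$. Then $A_0$ is bipartite, and $\Box_{0,A_0}$ is elliptic, self-adjoint and injective. ∎

### 5.2 Prescribing Chern–Simons forms

We use two results of Hamilton [Ha]:

- Inverses of invertible elliptic operators on a closed manifold form a smooth tame family in the coefficients (Theorem II.3.3.1).
- A smooth tame map whose derivatives have a smooth tame family of right inverses on an open set is locally surjective there (Theorem III.1.1.3).

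Adding an unknown exact term and perturbing from a nondegenerate zero follows Datta's use [D1, D3] of Gromov's method [Gr]. There the linearization is inverted algebraically. Here we invert it elliptically, which requires freeness only on hyperplanes. This is what gives the sharp constant.

**Proposition 8 (The Venice lemma in optimal rank).** *For $r$ as in Lemma 7, every element of $\Omega^\circ(M)$ is, modulo exact forms, the Chern–Simons form of a metric connection $d+A$ on $M\times\mathbb R^r$ relative to $d$.*

**Proof.** Put $F_\tau=\epsilon\tau\,dA+\tau^2A^2$, and define

$$c_k(\epsilon,A)=\int_0^1{\rm tr}(AF_\tau^{2k-1})\,d\tau,\qquad c=\sum_kc_k.$$

The component of degree $4k-1$ of the Chern–Simons form is a nonzero real constant times $c_k(1,A)$. So it suffices to solve $c(1,A)\equiv\eta$ modulo exact forms, for each $\eta=\sum\eta_k\in\Omega^\circ(M)$. Note that

$$c_k(1,A/\epsilon)=\epsilon^{-(4k-1)}c_k(\epsilon,A). \tag{5.1}$$

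Let $D_\tau=\epsilon d+\tau[A,\cdot\,]$. Then $D_\tau F_\tau=0$ and $\partial_\tau F_\tau=D_\tau A$. The variation of $F_\tau$ in the direction $B$ is $\tau D_\tau B$. The Leibniz rule gives

$$D_Ac(\epsilon,A)B=\sum_k\int_0^1\partial_\tau\big(\tau\,{\rm tr}(BF_\tau^{2k-1})\big)d\tau-d\gamma(B)=L_{\epsilon,A}B-d\gamma(B),$$

where

$$\gamma(B)=\epsilon\sum_k\sum_{i+l=2k-2}\int_0^1\tau\,{\rm tr}(AF_\tau^iBF_\tau^l)\,d\tau.$$

For $\beta\in\bigoplus_k\Omega^{4k-2}(M)$, consider the smooth tame map

$$\Phi(\epsilon,A,\beta)=\big(\epsilon,\ c(\epsilon,A)+d\beta\big).$$

Since $A_0$ is bipartite, $\Phi(0,A_0,0)=(0,0)$. Near $(0,A_0)$, the operator $\Box_{\epsilon,A}$ remains elliptic and invertible. Given $(\dot\epsilon,\zeta)$, set

$$\phi=\Box_{\epsilon,A}^{-1}(\zeta-\dot\epsilon\,\partial_\epsilon c),\qquad B=(1+\Delta)L_{\epsilon,A}^*\phi,\qquad\dot\beta=d^*\phi+\gamma(B).$$

Then $D\Phi(\dot\epsilon,B,\dot\beta)=(\dot\epsilon,\zeta)$. This is a smooth tame family of right inverses, so the image of $\Phi$ contains a neighborhood of $(0,0)$.

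For small $\epsilon>0$, the image therefore contains $(\epsilon,\sum_k\epsilon^{4k-1}\eta_k)$. By (5.1), the corresponding $A/\epsilon$ solves the problem. ∎

### 5.3 The sharp rank

**Proposition 9 (A local obstruction).** *Let $V$ be a Euclidean bundle of rank $r$ on $M$. If every closed form representing ${\rm Ph}(V)$ is the Pontrjagin character form of a metric connection on some bundle of rank $r$, then*

$$(n-1)\binom r2\ \ge\ b_n:=\sum_{k\ge1}\binom{n-1}{4k-1}=2^{n-3}+O(2^{n/2}).$$

**Proof.** Fix local coordinates. Every metric connection has a local gauge in which $A(\partial_1)=0$. It is then given by $(n-1)\binom r2$ functions. The $\ell$-jet of $\iota_{\partial_1}{\rm Ph}(\nabla)$ at the origin is a polynomial function of their $(\ell+1)$-jets.

Now take $\eta=\sum f_I\,dx^I$, summed over $1\notin I$ with $|I|\equiv3$ mod $4$, where the $f_I$ have compact support. Then $\iota_{\partial_1}d\eta=\sum\partial_1f_I\,dx^I$ has $b_n$ components with arbitrary jets. So the polynomial map is onto, and Sard's theorem gives

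$$(n-1)\binom r2\binom{n+\ell+1}n\ge b_n\binom{n+\ell}n.$$

Let $\ell\to\infty$. ∎

**Theorem 10 (The stable range of differential KO-theory).** *There is an absolute constant $C$ with the following property. Put*

$$\rho_\pm(n)=\Big(1\pm\frac C{\sqrt n}\Big)\frac{2^{n/2-1}}{\sqrt n}.$$

*Let $M$ be any closed connected $n$-manifold.*

**(i)** *If $r\ge\rho_+(n)$, every $\hat x\in\widehat{\rm KO}(M)$ of virtual rank $r$ equals $\widehat{\rm cyc}(V,\nabla)$ for a metric connection $\nabla$. The bundle $V$ may be any Euclidean bundle representing $\mathcal I\hat x$.*

**(ii)** *If $r<\rho_-(n)$, then for every Euclidean bundle $V$ of rank $r$, some lift of $[V]$ to $\widehat{\rm KO}(M)$ is not of this form. Its curvature is not even the Pontrjagin character form of a metric connection.*

**Proof.** (i) Choose $C$ so that $\rho_+(n)$ exceeds the rank in Lemma 7 by at least $n$. By the topological stable range, $\mathcal I\hat x$ is represented by a bundle $V$, and any such bundle splits as $V_0\oplus\mathbb R^{r-n}$. For a metric connection $\nabla_0$ on $V_0$, we have

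$$\hat x=\widehat{\rm cyc}(V,\nabla_0\oplus d)+a(\eta)$$

with $\eta\in\Omega^\circ(M)$. If $n\le2$, then $\eta=0$. Otherwise Proposition 8 absorbs $a(\eta)$ into the connection on the trivial summand.

(ii) For $C$ large enough, the inequality of Proposition 9 fails. Every closed form representing ${\rm Ph}(V)$ is the curvature of a lift of $[V]$, so the claim follows. ∎

We do not determine the exact integer threshold between $\rho_-(n)$ and $\rho_+(n)$.

## 6. Applications

**Corollary 11 (Characterization of Pontrjagin character forms).** *Let $\omega\in\Omega^{4*}_{\rm cl}(M)$, where $\omega_0$ is an integer $r\ge\rho_+(n)$. The following are equivalent.*

**(i)** *All geometric differentials vanish on $\omega$.*

**(ii)** *${\rm ind}(P,f;\omega)\in\mathbb Z$ for every spin cycle in $M$.*

**(iii)** *$\omega={\rm Ph}(\nabla)$ for a metric connection on a bundle of rank $r$.*

**Proof.** Combine Theorem 1, the sequence (2.1), and Theorem 10. ∎

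**Corollary 12 (Prescribing all Pontrjagin forms).** *Let $V$ be a Euclidean bundle of rank at least $\rho_+(n)$. For each $k\geq1$, let $\pi_k$ be a closed form representing $p_k(V)$. Then a single metric connection on $V$ satisfies $p_k(\nabla)=\pi_k$ for all $k$.*

**Proof.** Substituting the $\pi_k$ into the polynomials defining ${\rm Ph}$ gives a closed form representing ${\rm Ph}(V)$. Realize it by Theorem 10, and invert Newton's identities. ∎

**Example (Higher structures).** When $p_1=0$ we have ${\rm Ph}_3=p_3/120$. Consider bundles that are stably trivial on the $(c-1)$-skeleton. By Theorem 2, the periods of $p_3$ over all such bundles are exactly the following.

| $c$ | $8$ (String) | $9$ (Fivebrane) | $10$ | $12$ |
|---|---|---|---|---|
| periods of $p_3$ | $10\mathbb Z$ | $60\mathbb Z$ | $120\mathbb Z$ | $240\mathbb Z$ |
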